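\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\Nor}{\mathbf{N}}
\newcommand{\Zen}{\mathbf{Z}}
\newcommand{\mat}{\mathbf{M}}
\newcommand{\lc}[2]{{}^{#1}{#2}}
\newcommand{\form}[1]{\langle #1\rangle}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
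\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Fully ramified sections: a short proof]{A short proof of Ladisch's theorem\\ on fully ramified sections and Schur indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C15}

\begin{abstract}
Let $K/L$ be an abelian section of odd order $n^2$ of a finite group $G$, and let $\phi\in\Irr L$ be fully ramified in $K$, with $G$-invariant Galois orbit. Under a coprimeness assumption, Ladisch found a complement $H/L$ of $K/L$ and a graded isomorphism $\QQ Gf\cong\mat_n(\QQ Hf)$, where $f\in\QQ L$ is the idempotent belonging to $\phi$. We give a short, self-contained proof. A transfer argument produces $H$, and one determinant condition produces the isomorphism, whether or not $\phi$ itself is invariant. We also recover the canonical character correspondence, and the fact that the Isaacs correspondence preserves Schur indices.
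\end{abstract}
\maketitle

\section{Introduction}

Let $K/L$ be an abelian section of odd order $n^2$ of a finite group $G$, with $K$ and $L$ normal in $G$. Assume that $\phi\in\Irr L$ is invariant in $K$ and that only one irreducible character of $K$ lies over it; one says that $\phi$ is \emph{fully ramified} in $K$. For $\phi$ invariant in $G$, Isaacs~\cite{I73} found a complement $H/L$ of $K/L$ in $G/L$ and a canonical character $\psi$ of $H/L$, such that the rule $\chi_H=\psi\xi$ pairs the characters $\chi\in\Irr(G\mid\phi)$ with the characters $\xi\in\Irr(H\mid\phi)$.

To compare Schur indices over $\QQ$, one has to allow $G$ to move $\phi$ within its Galois orbit. This case was treated by Ladisch~\cite{L11}. Under an extra hypothesis called strong control, he proved that
\[ \QQ Gf\cong\mat_n(\QQ Hf) \]
as graded algebras, where $f$ is the primitive central idempotent of $\QQ L$ belonging to $\phi$. He deduced that the Isaacs correspondence for coprime action preserves Schur indices.

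His proof, the only one known to us, has several stages. It builds a finite Heisenberg group inside $\QQ Kf$ and studies its automorphisms, using results of Isaacs. It constructs matrix units from two complementary Lagrangian subgroups, and checks that the resulting Galois action normalizes the Heisenberg group. It then takes the canonical representation of the inertia group, obtained earlier over $\CC$, descends it to $\QQ(\phi)$, and extends it to $H$ by means of the uniqueness of the canonical character.

We show that these stages can be omitted. A transfer map gives a basis $(s_v)_{v\in K/L}$ of a twisted group algebra $S\subseteq\QQ Kf$, and $H$ is the stabilizer of this basis. The involution $t=\frac1n\sum s_v$ is then fixed by $H$. A dimension count with $t$ shows that $S$ is a matrix algebra and that the eigenspaces of $t$ have dimensions differing by one. Each $h\in H$ acts on $S$ as a field automorphism followed by conjugation with a matrix $\sigma(h)$, and exactly one choice of $\sigma(h)$ has the same determinant on both eigenspaces. This uniqueness forces the cocycle identity for $\sigma$, and the isomorphism can then be written down. The canonical character plays no part in the construction; we read it off afterwards.

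Several ingredients are due to others. For \emph{linear} automorphisms of $S$, the element $t$ and the determinant condition are those of Ladisch's construction of the Weil representation in~\cite[Section~4]{L23}, which builds on work of Ward~\cite{Ward}; the two determinants occur already in~\cite[Section~7]{L11}. Our observation is that the condition works equally well for semilinear automorphisms, in any coordinates that diagonalize $t$. The passage from $\sigma$ to an isomorphism is Ladisch's method of magic crossed representations~\cite{L10}, which we verify directly. The commutative multiplication in Lemma~\ref{l:section} is Baer's~\cite{Baer}. Using a coprime action to lift elements of $K/L$ is an idea that \cite{L11} attributes to Turull.

Sections~\ref{s:units} and~\ref{s:graded} recall standard material, with proofs. The theorem is stated in Section~\ref{s:main} and proved in Sections~\ref{s:compl} and~\ref{s:proof}. In Section~\ref{s:can} we identify the character correspondence, and Section~\ref{s:isaacs} contains the application to coprime action. No result of~\cite{L10,L11,L23} is assumed.

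\section{Graded units and good elements}\label{s:units}

All groups denoted by Roman capitals are finite. For $\chi\in\Irr X$, let $e_\chi\in\CC X$ and $f_\chi\in\QQ X$ be the primitive central idempotents on which $\chi$ does not vanish. We write $\lc{g}{a}=gag^{-1}$.

Let $L\trianglelefteq K$ with $V=K/L$ abelian, written additively. Let $\phi\in\Irr L$ be invariant in $K$, and put $f=f_\phi$. The algebra $\QQ Lf$ is simple, and the central character $\omega_\phi$ maps its center $\EE$ isomorphically onto $\QQ(\phi)$.

Suppose that $g$ normalizes $L$ and fixes $\phi$. Then $g$ centralizes $\EE$, so by the Skolem--Noether theorem
\[ gf=c_gu_g,\qquad\text{where $c_g\in(\QQ Lf)^*$ and $u_g$ is a unit centralizing $\QQ Lf$.} \]
The centralizer of $L$ in $\QQ Lfg$ is $\EE u_g$. For $v=Lk\in V$ put $\Omega_v=\EE^*u_k$. The union $\Omega$ of these sets is a group, and we have a central extension
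\[ 1\longrightarrow\EE^*\longrightarrow\Omega\longrightarrow V\longrightarrow0. \]
An element $k\in K$ acts on $\Omega$ as $u_k$ does. For any choice of $u_v\in\Omega_v$,
\begin{equation}\label{e:free}
 \QQ Kf=\bigoplus_{v\in V}u_v\,\QQ Lf .
\end{equation}
The commutator $\form{v,w}=u_vu_wu_v^{-1}u_w^{-1}$ is an alternating bimultiplicative form $V\times V\to\EE^*$.

\begin{lemma}\label{l:radical}
Let $R/L$ be the radical of this form. Every $\eta\in\Irr(R\mid\phi)$ extends $\phi$ and is fully ramified in $K$. If $\phi$ is fully ramified in $K$, then $R=L$.
\end{lemma}
\begin{proof}
The centralizer of $L$ in $\QQ Kf$ is $\bigoplus_v\EE u_v$, and $K$ acts on $\EE u_v$ by the character $\form{\,\cdot\,,v}$. So $\QQ Kf$ and $\QQ Rf$ both have center $\bigoplus_{v\in R/L}\EE u_v$. Hence $\CC Ke_\phi$ and $\CC Re_\phi$ have the same center, of dimension $|R:L|$. Thus each of $K$ and $R$ has $|R:L|$ irreducible characters over $\phi$. Those of $R$ must then be extensions of $\phi$, and each $e_\eta$ is a primitive central idempotent of $\CC K$.
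\end{proof}

Now let $K$ and $L$ be normal in a group $G$ that fixes $f$. Then $G$ acts on $\Omega$ by conjugation. An element $h$ of the inertia group $G_\phi$ is called \emph{$K$-$\phi$-good} if $[k,h][c_h,c_k]=f$ for all $k\in K$ with $[k,h]\in L$. Since the $c$'s commute with the $u$'s, the left side equals $[u_k,u_h]=[u_k,h]$. So \emph{$h$ is good if and only if it fixes $u_v$ for all $v\in\Cen_V(h)$.}

\section{Graded isomorphisms and characters}\label{s:graded}

Let $K\trianglelefteq G=KH$ and $L=K\cap H$. Let $e\in\QQ K$ and $f\in\QQ L$ be idempotents fixed by $G$ and by $H$, respectively. An algebra isomorphism $\Phi\colon\QQ Ge\to\mat_n(\QQ Hf)$ is \emph{graded} if it maps $\QQ Keh$ onto $\mat_n(\QQ Lfh)$ for every $h\in H$. We write $\Tr$ for the sum of the diagonal entries of a matrix, and $\Irr(G\mid e)$ for the set of irreducible characters not vanishing on $e$. The following is well known; compare~\cite[Section~2]{L10}.

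\begin{lemma}\label{l:graded}
Let $\Phi$ be a graded isomorphism. For $K\le U\le G$, the equation
\[ \chi(a)=\chi^\iota\bigl(\Tr\Phi(ae)\bigr)\qquad(a\in\CC U) \]
defines a linear bijection $\iota\colon\CC[\Irr(U\mid e)]\to\CC[\Irr(U\cap H\mid f)]$, and:
\begin{enumerate}
\item $\iota$ is an isometry, maps $\Irr(U\mid e)$ onto $\Irr(U\cap H\mid f)$, and $\chi(1)=n\chi^\iota(1)$.
\item $\iota$ commutes with restriction, induction, conjugation by $H$, multiplication by class functions of $U/K$, and field automorphisms.
\item If $\chi$ is irreducible, then $\QQ(\chi)=\QQ(\chi^\iota)$, and $\chi$ and $\chi^\iota$ determine the same element of the Brauer group of this field. In particular, their Schur indices agree.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $X=U\cap H$. Then $\Phi$ induces an isomorphism $\CC Ue\to\mat_n(\CC Xf)$. If the $\CC Xf$-module $Y$ affords $\xi$, then $Y^n$ affords $a\mapsto\xi(\Tr\Phi(ae))$. This gives the bijection and (a).

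By its definition $\iota$ commutes with restriction, hence with induction by Frobenius reciprocity. It commutes with multiplication by class functions of $U/K$ because $\Phi$ is graded, and with field automorphisms because $\Phi$ is defined over $\QQ$. For $h\in H$ we have $\Phi(he)=xh$ with $x\in\GL_n(\QQ Lf)$. As $\xi\circ\Tr$ is invariant under conjugation by $x$, it follows that $\iota$ commutes with conjugation by $h$.

Finally, for irreducible $\chi$ and $\xi=\chi^\iota$, the map $\Phi$ takes $\QQ Uf_\chi$ onto $\mat_n(\QQ Xf_\xi)$. A central element acts on $Y^n$ by the same scalar as its image acts on $Y$. So this is an isomorphism of algebras over $\QQ(\chi)=\QQ(\xi)$.
\end{proof}

\section{Main theorem}\label{s:main}

The following hypothesis describes what is called in~\cite{L11} a strongly controlled semi-invariant character five with $K/L$ abelian of odd order. It remains in force through Section~\ref{s:can}.

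\begin{hyp}\label{h:main}
$L\le K$ are normal subgroups of $G$, and $V=K/L$ is abelian of odd order $n^2$. The character $\phi\in\Irr L$ is fully ramified in $K$, and $f=f_\phi$ is fixed by $G$. There is $N\trianglelefteq G$ with $K\le N\le G_\phi$, such that $\Cen_V(N)=0$ and $m=|N:\Cen_N(V)|$ is prime to $n$.
\end{hyp}

\begin{thm}[{\cite[Section~10]{L11}}]\label{t:main}
There is $H\le G$ with $KH=G$ and $K\cap H=L$, such that all elements of $H_\phi$ are $K$-$\phi$-good and there is a graded isomorphism
\[ \Phi\colon\QQ Gf\longrightarrow\mat_n(\QQ Hf). \]
\end{thm}

The theorem comes with a canonical choice of character correspondence. The centralizer of $L$ in $\CC Ke_\phi$ is isomorphic to $\mat_n(\CC)$. A representation of $H_\phi/L$ in this algebra is \emph{magic} if each $h\in H_\phi$ acts on the algebra as conjugation by its own image. Let $\pi$ be the set of primes dividing $n$. Following Isaacs, we call the character $\psi$ of a magic representation \emph{canonical} if the order of $\det\psi$ is a $\pi$-number and if, on a Sylow $p$-subgroup for any $p\in\pi$, the trivial character is the only irreducible constituent of odd multiplicity.

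\begin{prop}[{\cite[Section~10]{L11}}]\label{p:can}
The group $H_\phi/L$ has a unique canonical character $\psi$, and $\psi$ has no zeros. One can choose $\Phi$ so that the maps $\iota$ of Lemma~\ref{l:graded} satisfy
\begin{equation}\label{e:psi}
 \chi_{U\cap H}=\psi\chi^\iota\qquad\text{for $K\le U\le G_\phi$ and $\chi\in\Irr(U\mid\phi)$.}
\end{equation}
They are the only linear maps that satisfy \eqref{e:psi} and commute with induction and field automorphisms.
\end{prop}
\begin{proof}[Proof of uniqueness]
Two magic characters differ by a linear character $\lambda$. If both are canonical, then $\lambda^n$, and hence $\lambda$, has order a $\pi$-number, and $\lambda$ is trivial on Sylow $p$-subgroups for $p\in\pi$. So $\lambda=1$. Next, any member of $\Irr(U\mid f)$ has a Galois conjugate lying over $\phi$, which is induced from $U_\phi$. On $U_\phi$, equation~\eqref{e:psi} determines $\iota$, once we know that $\psi$ has no zeros.
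\end{proof}

The rest of the proposition is proved in Section~\ref{s:can}.

\section{The complement}\label{s:compl}

By Lemma~\ref{l:radical}, the commutator form on $V$ is nondegenerate. Its values have odd order, so it has the square root
\[ \beta(v,w)=\form{v,w}^{(n^2+1)/2}. \]
This is again a nondegenerate alternating form, and $\beta(\lc gv,\lc gw)=\lc g{\beta(v,w)}$ for $g\in G$.

\begin{defi}
A \emph{section} is a family of elements $s_v\in\Omega_v$, $v\in V$, with
\begin{equation}\label{e:weyl}
 s_vs_w=\beta(v,w)\,s_{v+w}\qquad(v,w\in V).
\end{equation}
\end{defi}

The group $G$ acts on the set of sections by conjugation, with $L$ acting trivially.

\begin{lemma}\label{l:section}
Sections exist, and $K/L$ permutes them regularly.
\end{lemma}
\begin{proof}
For $u\in\Omega_v$ and $u'\in\Omega_w$ put $u*u'=\beta(v,w)^{-1}uu'$. This product is associative because $\beta$ is bimultiplicative, and commutative because $\beta^2$ is the commutator form. We get an abelian group $\Omega^\circ$, on which $G$ acts by automorphisms and which is again an extension of $\EE^*$ by $V$. Sections are just the homomorphisms $V\to\Omega^\circ$ that split this extension.

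Let $a_1,\dots,a_m$ be coset representatives for $\Cen_N(V)$ in $N$, and define an endomorphism of $\Omega^\circ$ by
\[ \nu(u)=\lc{a_1}u*\dots*\lc{a_m}u . \]
The image of $\nu(u)$ in $V$ is fixed by $N$, so $\nu(u)\in\EE^*$. As $N$ centralizes $\EE$, we have $\nu(z)=z^m$ for $z\in\EE^*$. Hence $u\mapsto u^m*\nu(u)^{-1}$ induces a homomorphism $V\to\Omega^\circ$ that sends $v$ into $\Omega_{mv}$. Composing with the inverse of the automorphism $v\mapsto mv$, we obtain a section.

Any two sections differ by an element of $\Hom(V,\EE^*)$, and conjugation by $w\in K/L$ multiplies a section by $\form{w,\,\cdot\,}$. By nondegeneracy, $w\mapsto\form{w,\,\cdot\,}$ is a bijection from $V$ onto $\Hom(V,\EE^*)$.
\end{proof}

Fix a section $(s_v)$ and let $H$ be its stabilizer in $G$, so that
\begin{equation}\label{e:perm}
 \lc h{s_v}=s_{\lc hv}\qquad(h\in H,\ v\in V).
\end{equation}
By the lemma, $G=KH$ and $K\cap H=L$. By~\eqref{e:perm}, every element of $H_\phi$ is good.

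\begin{remark}\label{r:unique}
This is not needed for Theorem~\ref{t:main}, but it identifies $H$. \emph{Let $H_1/L$ be any complement of $K/L$ such that $\Cen_{N\cap H_1}(V)$ acts trivially on $\Omega$. Then $H_1$ is the stabilizer of a section.} Indeed, choose the $a_i$ in $N\cap H_1$. Then $\nu$ does not depend on this choice and commutes with $H_1$. So $H_1$ fixes the resulting section, and it has the same order as the stabilizer.

The condition holds if all elements of $(H_1)_\phi$ are good. It also holds if $|N\cap H_1:L|$ is prime to $n$, since $\Cen_N(V)/L$ acts on $\Omega$ through $\Hom(V,\EE^*)$.
\end{remark}

\section{Proof of main theorem}\label{s:proof}

Let $\FF\subseteq\EE$ be the cyclotomic field generated by the values of $\beta$, and put
\[ S=\bigoplus_{v\in V}\FF s_v,\qquad t=\frac1n\sum_{v\in V}s_v . \]
Then $S$ is an $\FF$-algebra with identity $s_0=f$. It is centralized by $L$ and normalized by $H$, and $H$ fixes $t$. Write $n=2d+1$.

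\begin{lemma}\label{l:split}
There is an isomorphism of\/ $\FF$-algebras $\rho\colon S\to\mat_n(\FF)$ with $\rho(t)=\diag(I_{d+1},-I_d)$.
\end{lemma}
\begin{proof}
Under conjugation by the $s_w$, the lines $\FF s_v$ afford distinct characters of $V$. So every nonzero ideal contains one of the units $s_v$, and $S$ is simple. Let $W$ be its simple left module. By~\eqref{e:weyl},
\[ t^2=\frac1{n^2}\sum_{x\in V}\Bigl(\sum_{v\in V}\beta(v,x)\Bigr)s_x=1 . \]
Multiplication by $s_v$ on $S$, from either side, has trace $0$ for $v\ne0$. So multiplication by $t$ has trace $n$, and the left ideals $S(1+t)$ and $S(1-t)$ have $\FF$-dimensions differing by $n$. Both are direct sums of copies of $W$, so $\dim W$ divides $n$. But $S$ has dimension $n^2$ and embeds into $\End_\FF W$. Therefore $\dim W=n$ and $S=\End_\FF W$. Now $S\cong W^n$ as a left module, so $t$ has trace $1$ on $W$. Choose a basis of eigenvectors.
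\end{proof}

For $h\in H$ and $x\in\mat_n(\FF)$, let $\lc hx$ be the matrix obtained by conjugating each entry of $x$ with $h$.

\begin{lemma}\label{l:sigma}
For each $h\in H$ there is a unique $\sigma(h)=\diag(\sigma_+(h),\sigma_-(h))$ in $\GL_{d+1}(\FF)\times\GL_d(\FF)$ such that
\begin{equation}\label{e:sigma}
 \rho(\lc hs)=\sigma(h)\;\lc h{\rho(s)}\;\sigma(h)^{-1}\quad(s\in S)
 \qquad\text{and}\qquad\det\sigma_+(h)=\det\sigma_-(h).
\end{equation}
It depends only on $Lh$, and $\sigma(gh)=\sigma(g)\,\lc g{\sigma(h)}$ for all $g,h\in H$.
\end{lemma}
\begin{proof}
The ring automorphisms $\rho(s)\mapsto\rho(\lc hs)$ and $x\mapsto\lc hx$ of $\mat_n(\FF)$ agree on the center. By Skolem--Noether, the first equation has a solution $\sigma(h)$, unique up to a scalar. Since $h$ fixes both $t$ and the entries of $\rho(t)$, this solution commutes with $\rho(t)$, and so it is block diagonal. Multiplying it by $z\in\FF^*$ multiplies $\det\sigma_+(h)/\det\sigma_-(h)$ by $z^{(d+1)-d}=z$. So exactly one solution satisfies the second equation.

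The conditions~\eqref{e:sigma} depend only on $Lh$, and $\sigma(g)\,\lc g{\sigma(h)}$ satisfies them for $gh$. The last assertions follow by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
It remains to construct $\Phi$. For $h\in H$ put $B_h=\QQ Lfh$. By~\eqref{e:free}, multiplication identifies $S\otimes_\FF B_h$ with $\QQ Kfh$. It also identifies $\mat_n(\FF)\otimes_\FF B_h$ with $\mat_n(B_h)$. Hence
\begin{equation}\label{e:Phi}
 \Phi(sb)=\rho(s)\,\sigma(h)\,b\qquad(s\in S,\ b\in B_h)
\end{equation}
defines a bijection $\QQ Kfh\to\mat_n(B_h)$. Summing over $H/L$, we get a graded $\QQ$-linear bijection $\Phi\colon\QQ Gf\to\mat_n(\QQ Hf)$.

Let $b\in B_g$, $b'\in B_h$ and $s,s'\in S$. Since $L$ centralizes $S$, we have $bs'=\lc g{s'}\,b$ in $\QQ Gf$, and $bx=\lc gx\,b$ in $\mat_n(\QQ Hf)$ for $x\in\mat_n(\FF)$. By Lemma~\ref{l:sigma},
\begin{align*}
 \Phi(sb\,s'b')&=\rho(s)\,\rho(\lc g{s'})\,\sigma(gh)\,bb'\\
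 &=\rho(s)\,\sigma(g)\;\lc g{\bigl(\rho(s')\sigma(h)\bigr)}\,bb'
 =\Phi(sb)\,\Phi(s'b').\qedhere
\end{align*}
\end{proof}

\section{The canonical character}\label{s:can}

We finish the proof of Proposition~\ref{p:can}, with $\Phi$ as in~\eqref{e:Phi}. The parity argument below goes back to Isaacs~\cite{I73}; we use it in the form of~\cite[Section~8]{L11} and~\cite[Section~6]{L23}.

Since $H_\phi$ centralizes $\FF$, the maps $\sigma$ and $\sigma_\pm$ restrict to ordinary representations of $H_\phi/L$. Embed $\FF$ into $\CC$ by $\omega_\phi$, and let $\psi=\psi_++\psi_-$ be their characters. The map $s\mapsto se_\phi$ identifies $\CC\otimes_\FF S$ with the centralizer of $L$ in $\CC Ke_\phi$, so $\psi$ is magic by~\eqref{e:sigma}.

Let $K\le U\le G_\phi$ and $\chi\in\Irr(U\mid\phi)$. As $\Phi$ sends $b\in\QQ Lf$ to the scalar matrix $b$, the character $\chi^\iota$ lies over $\phi$. Therefore, for $h\in U\cap H$,
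\[ \chi(h)=\chi^\iota\bigl(\tr\sigma(h)\cdot h\bigr)=\psi(h)\chi^\iota(h). \]
This is~\eqref{e:psi}.

Conjugation by an invertible matrix $x$ has trace $\tr(x)\tr(x^{-1})$ on $\mat_n(\FF)$. From~\eqref{e:weyl} we get $s_vts_v=t$, that is, $ts_vt^{-1}=s_{-v}$. So for $h\in H_\phi$, conjugation by $\sigma(h)$ and by $\rho(t)\sigma(h)$ permutes the basis $\rho(s_v)$ as $h$ and $-h$ permute $V$. Hence
\[ |\psi(h)|^2=|\Cen_V(h)|\qquad\text{and}\qquad|\psi_+(h)-\psi_-(h)|^2=|\Cen_V(-h)|. \]
In particular, $\psi$ has no zeros.

Let $Q\le H_\phi/L$ have odd order. For $h\in Q$, some power of $-h$ equals $-1$, so $\Cen_V(-h)=0$. Thus $(\psi_+-\psi_-)_Q$ is a generalized character of norm $1$ and degree $1$, that is, a linear character. It is trivial because $\det\psi_+=\det\psi_-$. So
\begin{equation}\label{e:odd}
 \psi_Q=1_Q+2(\psi_-)_Q .
\end{equation}
Finally, $\det\psi=(\det\psi_-)^2$, and the values of $\det\psi_-$ are roots of unity in $\FF$. Their orders divide $2n^2$, so the order of $\det\psi$ divides $n^2$. Thus $\psi$ is canonical.\qed

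\section{Isaacs correspondence and Schur indices}\label{s:isaacs}

For completeness we deduce the applications in~\cite[Section~14]{L11}. The reductions are of the usual kind. We use the derived series and Lemma~\ref{l:radical} instead of chief factors, so no going-down theorem is required. Groups of odd order are solvable, by the Feit--Thompson theorem.

We need two standard facts. The first is \emph{Clifford's isomorphism}. Let $X\trianglelefteq Y$ and $\eta\in\Irr X$. Let $f_\eta^Y$ be the sum of the distinct $Y$-conjugates of $f_\eta$, and let $y_1=1,\dots,y_r$ represent the left cosets of the stabilizer $Y_0$ of $f_\eta$. The elements $y_if_\eta y_j^{-1}$ are matrix units, so
\begin{equation}\label{e:cliff}
 \QQ Yf_\eta^Y\longrightarrow\mat_r(\QQ Y_0f_\eta),\qquad a\longmapsto(f_\eta y_i^{-1}ay_jf_\eta)_{i,j},
\end{equation}
is an isomorphism. The associated bijection of characters is induction from $Y_0$.

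The second is \emph{Glauberman's lemma} \cite[13.8 and 13.9]{I76}. Let $A$ act coprimely on a solvable group $X$, and let the semidirect product $AX$ act on a set, with $X$ transitive. Then the fixed points of $A$ form one nonempty orbit of $\Cen_X(A)$.

\begin{thm}\label{t:general}
Let $L\le K$ be normal subgroups of $G$ with $|K/L|$ odd. Let $L\le M\le G$ satisfy $MK\trianglelefteq G$, $(|M/L|,|K/L|)=1$ and $\Cen_{K/L}(M)=1$, and put $H=\Nor_G(M)$. Let $\theta\in\Irr K$ lie over $\phi\in\Irr L$, both being $M$-invariant. Then there is a graded isomorphism
\[ \QQ Gf_\theta^G\cong\mat_n(\QQ Hf_\phi^H),\qquad n=\theta(1)/\phi(1), \]
whose bijections $\iota$ depend only on the groups and on $f_\theta^G$. If $K/L$ is abelian, $K\le U\le G$ and $|U/L|$ is odd, then $(\chi_{U\cap H},\chi^\iota)$ is odd for all $\chi\in\Irr(U\mid\theta)$.
\end{thm}
\begin{proof}
We have $G=KH$ by the Schur--Zassenhaus theorem and the Frattini argument, and $K\cap H=L$ since $[K\cap H,M]\le L$.

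Let $L\le X\trianglelefteq Y\le K$ be $M$-invariant. Then $\Cen_{Y/X}(M)=1$ by coprimeness. By Glauberman's lemma, each $M$-invariant member of $\Irr Y$ lies over a unique $M$-invariant member of $\Irr X$. If $Y/X$ is abelian, the same holds with ``under'' for ``over'' and $X$, $Y$ interchanged, because $\Irr(Y/X)$ acts transitively on the characters over a given one. These bijections commute with Galois automorphisms and with the elements of $H$ normalizing $X$ and $Y$.

If $K/L$ is not abelian, put $L_1=K'L$. Then $\Nor_G(ML_1)=HL_1$, and the $M$-invariant constituent of $\theta_{L_1}$ lies over $\phi$. Compose the isomorphism for $(G,K,L_1,ML_1)$ with the one for $(HL_1,L_1,L,M)$, which exists by induction. So we may assume that $K/L$ is abelian.

Let $H_0$ be the stabilizer of $f_\phi$ in $H$. Then $H_\phi=H_\theta$, and $G_0=H_0K$ is the stabilizer of $f_\theta$ in $G$. Put $T=K_\phi$, and let $R/L$ be the radical of the commutator form on $T/L$. Both $T$ and $R$ are normal in $G_0$. Let $\eta\in\Irr(R\mid\phi)$ be $M$-invariant. By Lemma~\ref{l:radical}, $\eta$ extends $\phi$ and is fully ramified in $T$; let $\zeta\in\Irr T$ lie over it. By uniqueness, $\zeta^K=\theta$ and $\QQ(\eta)=\QQ(\phi)$, and $H_0$ fixes $f_\eta=f_\zeta$. If $k\in K$ and $\phi^k$ is $M$-invariant, then $\phi^k=\phi$, since both lie under $\theta$. It follows that $G_\phi=H_\phi T$, and that $H_0T$ is the stabilizer of $f_\zeta$ in $G_0$.

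We now have three graded isomorphisms:
\begin{align*}
 \QQ G_0f_\theta&\cong\mat_{|K:T|}(\QQ H_0Tf_\eta),\\
 \QQ H_0Tf_\eta&\cong\mat_{\zeta(1)/\eta(1)}(\QQ H_0Rf_\eta),\\
 \QQ H_0Rf_\eta&\cong\QQ H_0f_\phi .
\end{align*}
The first is~\eqref{e:cliff}, with coset representatives in $K$. The second is~\eqref{e:Phi} for the section $T/R$ of $H_0T$, with $N=MT$; Remark~\ref{r:unique} shows that $H_0R$ can serve as the complement. The inverse of the third is $a\mapsto af_\eta$. Indeed, this maps the simple algebra $\QQ Lf_\phi$ unitally into $\QQ Rf_\eta$, which has the same dimension, and so it is bijective on every graded component. It corresponds to restriction of characters.

Together they give $\QQ G_0f_\theta\cong\mat_n(\QQ H_0f_\phi)$. Coset representatives $h_1=1,\dots,h_r$ for $H_0$ in $H$ also serve for $G_0$ in $G$. Two applications of~\eqref{e:cliff} yield
\[ \QQ Gf_\theta^G\cong\mat_r(\QQ G_0f_\theta)\cong\mat_n\bigl(\mat_r(\QQ H_0f_\phi)\bigr)\cong\mat_n(\QQ Hf_\phi^H). \]
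This extends the isomorphism for $G_0$. It is graded, since in both applications the elements of degree $h$ correspond to the matrices whose $(i,j)$-entry has degree $h_i^{-1}hh_j$.

To describe $\iota$, let $\chi\in\Irr(U\mid\theta)$ and $X=U\cap H$. Then $\chi$ is induced from some $\chi_1\in\Irr(X_\phi T\mid\zeta)$. As $X_\phi T=U_\phi$, this is the Clifford correspondent of $\chi$ over $\phi$. Following $\chi_1^{U_\theta}$ through the three isomorphisms and then inducing, we find
\[ \chi^\iota=\xi_1^X,\qquad\text{where $\xi_1\in\Irr(X_\phi\mid\phi)$ and $(\chi_1)_{X_\phi}=\psi\xi_1$.} \]
Here $\psi$ is the canonical character of $H_\phi R/R\cong H_\phi/L$. By Lemma~\ref{l:graded}(b), this rule determines $\iota$, and the conjugate rule holds for every conjugate of $\theta$ under $H$ and the Galois group. So $\iota$ involves no choices. Finally,
\[ (\chi_X,\chi^\iota)=(\chi_{X_\phi},\xi_1)=((\chi_1)_{X_\phi},\xi_1)=(\psi\xi_1,\xi_1), \]
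which is odd by~\eqref{e:odd} when $|U/L|$ is odd.
\end{proof}

Let $A$ act coprimely on a group $N$ of odd order, and put $C=\Cen_N(A)$. The Isaacs correspondent $\chi^*\in\Irr C$ of an $A$-invariant $\chi\in\Irr N$ is defined as follows (\cite[Section~10]{I73}; see also~\cite{Wolf}). If $C=N$, then $\chi^*=\chi$. Otherwise $X=[N,A]'C$ is a proper subgroup, $\chi_X$ has a unique $A$-invariant irreducible constituent $\xi$ of odd multiplicity, and $\chi^*=\xi^*$.

\begin{cor}
Suppose that the semidirect product $AN$ is normal in $G$, and put $D=\Nor_G(A)$. There is an isomorphism
\[ \QQ Gf_\chi^G\cong\mat_n(\QQ Df_{\chi^*}^D),\qquad n=\chi(1)/\chi^*(1), \]
graded by $G/N\cong D/C$. The associated bijections $\iota$ are canonical and send $\chi$ to $\chi^*$. In particular, $\chi$ and $\chi^*$ have the same Schur indices, and $\iota$ is a bijection $\Irr(G\mid\chi)\to\Irr(D\mid\chi^*)$ preserving Schur indices.
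\end{cor}
\begin{proof}
We use induction on $|N|$, and may assume that $K=[N,A]>1$. Put $L=K'$ and $M=AL$. Then $K$, $L$ and $MK$ are normal in $G$, and $\Cen_{K/L}(M)=1$. Moreover $H=\Nor_G(M)=DL$ and $N\cap H=LC=X$. By Glauberman's lemma, $\chi_K$ has an $A$-invariant constituent $\theta$, unique up to conjugacy under $C$. So $f_\theta^G$ is determined by $\chi$.

Let $\Phi$ be the isomorphism of Theorem~\ref{t:general} for $\theta$, and let $\xi=\chi^\iota\in\Irr X$. Then $\xi$ is $A$-invariant by Lemma~\ref{l:graded}(b), and $(\chi_X,\xi)$ is odd. Thus $\chi^*=\xi^*$. By Lemma~\ref{l:graded}(b) again, $\Phi$ sends $f_\chi^G$ to the scalar matrix $f_\xi^H$. So it restricts to an isomorphism
\[ \QQ Gf_\chi^G\cong\mat_{\chi(1)/\xi(1)}(\QQ Hf_\xi^H), \]
graded by $G/K$ and hence by $G/N$. Now apply induction to $AX\trianglelefteq H$ and $\xi$. The last assertions follow from Lemma~\ref{l:graded}.
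\end{proof}

\end{document}
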